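\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Nn}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\Ecb}{\mathcal E^{\mathrm{cb}}_\mu}
\newcommand{\EcbT}{\mathcal E^{\mathrm{cb},T}_\mu}
\newcommand{\Ecbinf}{\mathcal E^{\mathrm{cb},\infty}_\mu}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{On a short proof of the optimality of coin-betting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Clerico's theorem that coin-betting yields the minimal complete class of e-variables and of e-processes for testing a bounded (conditional) mean. As in the original statement, strategies are Borel and domination holds on every path. We generate by two rules the values that the player's wealth has to cover, and observe that no stake can be both too small and too large. Separating these two sets of stakes gives at once the existence and the measurability of the next bet. The argument needs no continuation envelope, parametrisation of trees, or theory of semi-analytic functions.
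\end{abstract}

\section{Introduction}\label{sec:intro}
Deciding from a stream of bounded observations whether their mean equals a given value $\mu$ is a basic task of sequential statistics. One way to do it is to let a player bet repeatedly on the deviation of the next observation from $\mu$, and to reject when the player becomes rich. This \emph{coin-betting} approach underlies the confidence sequences of \citet{orabona} and \citet{waudby}. The player's wealth is an example of an \emph{e-process}, and one may ask whether other e-processes could give better tests.

\citet{clerico25} proved that they cannot. Every e-process for the conditional mean lies below the wealth of some coin-betting player, and no such wealth can be improved. The result comes in three forms, for a single round, for $T$ rounds, and for e-processes (Theorems 1, 2 and 3, there and here). Most of the work goes into the last one, where each bet must be a Borel function of the past. The original proof takes a supremum of continuation values over laws and stopping times, shows that it is upper semi-analytic by encoding these as trees and masks, finds a good bet for each history, and then makes the choice measurable through a sandwich theorem for semi-analytic functions. The later extension by \citet{clerico26b} follows the same plan, with the selection theorem of \citet{clerico26a} as its last step.

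The goal of this note is to prove all three statements with less. For a single round, we write down the dominating bet. For e-processes, we replace the supremum with a \emph{set} of values generated by two rules, ``stop'' and ``split''. The second rule shows directly that the stakes that are too small and those that are too large form disjoint sets, and the bet is read off any Borel set separating them. Such a set exists by Lusin's separation theorem, on which the earlier proofs also rely. We include its two-paragraph classical proof, so that no descriptive set theory is assumed. Section~\ref{sec:perspectives} details which ideas are inherited and which steps have been removed.

\subsection*{Notation}
Throughout, $\mu\in(0,1)$ and $\X\subseteq[0,1]$ is a Borel set with infimum $0$ and supremum $1$. A \emph{history} is an element $s$ of $\X^t$, with $t\geq0$ and $\X^0=\{\varnothing\}$, and $sx$ is $s$ followed by $x$. The observations are $X_1,X_2,\dots$, and $X^t=(X_1,\dots,X_t)$. Stopping times take values in $\{0,1,\dots\}$ and refer to the natural filtration. We write $f\preceq g$ if $f\leq g$ everywhere (and, for processes, at all times).

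A \emph{split} is a pair $(a,b)\in\X^2$ with $a\leq\mu<b$. Its \emph{weight}, always denoted by $p$, is $p=(b-\mu)/(b-a)\in(0,1]$, so that
\begin{equation}\label{eq:split}
p\,(a-\mu)+(1-p)(b-\mu)=0\,.
\end{equation}
We fix once and for all two points $a_0<\mu<b_0$ of $\X$.

\section{Mean testing and coin-betting}\label{sec:setting}
For $T\in\{1,2,\dots,\infty\}$, let $\Hh_\mu^T$ be the set of Borel probability measures $P$ on $\X^T$ such that $\E_P[X_t|X^{t-1}]=\mu$ almost surely, for every finite $t$ with $1\leq t\leq T$. In particular, $\Hh_\mu=\Hh_\mu^1$ consists of the laws on $\X$ with mean $\mu$.

\begin{definition}
For finite $T$, an \emph{e-variable} for $\Hh_\mu^T$ is a Borel function $E:\X^T\to[0,+\infty)$ with $\E_P[E]\leq1$ for all $P\in\Hh_\mu^T$. An \emph{e-process} is a sequence of Borel functions $E_t:\X^t\to[0,+\infty)$, $t\geq0$, with $\E_P[E_\tau(X^\tau)]\leq1$ for all $P\in\Hh_\mu^\infty$ and all stopping times $\tau$.
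\end{definition}

The interval $I_\mu=[(\mu-1)^{-1},\mu^{-1}]$ is exactly the set of $\lambda\in\R$ for which $1+\lambda(x-\mu)\geq0$ on $\X$. A \emph{coin-betting process} has the form
$$M_t(x^t)=\prod_{i=1}^t\big(1+\lambda_i(x^{i-1})(x_i-\mu)\big)\,,\qquad\text{with }\lambda_i:\X^{i-1}\to I_\mu\text{ Borel.}$$
We call $\Ecbinf$ the class of these processes and $\EcbT$ the class of their terms $M_T$, and we set $\Ecb=\mathcal E_\mu^{\mathrm{cb},1}$. Under the null, $M$ is a non-negative martingale started at $1$. Thus $M_T$ is an e-variable, and $M$ is an e-process by optional stopping and Fatou's lemma.

It will be convenient to record the amount staked, rather than the fraction of wealth. The coin-betting processes are precisely the \emph{non-negative} processes satisfying
\begin{equation}\label{eq:wealth}
M_0=1\,,\qquad M_{t+1}(sx)=M_t(s)+h_t(s)(x-\mu)\,,
\end{equation}
for some Borel \emph{stakes} $h_t:\X^t\to\R$. In one direction, take $h_t=M_t\lambda_{t+1}$. In the other, non-negativity of $M_{t+1}$ forces $h_t/M_t\in I_\mu$ where $M_t>0$, and $h_t=0$ where $M_t=0$, so we can take $\lambda_{t+1}=h_t/M_t$ with $0/0=0$.

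\section{Majorising and optimal classes}\label{sec:classes}
The following notions are those of \citet{clerico25}.

\begin{definition}
An e-variable $E$ is \emph{maximal} if the only e-variable $E'\succeq E$ is $E$ itself. A class of e-variables is \emph{majorising} if for each e-variable $E$ it has a member $E'\succeq E$. It is \emph{optimal} if, in addition, its members are maximal and it is contained in every majorising class. The same terms apply to e-processes.
\end{definition}

For coin-betting, only the majorising property requires work.

\begin{lemma}\label{lemma:opt}
Let $1\leq T\leq\infty$. If $\EcbT$ is majorising, then it is optimal.
\end{lemma}
\begin{proof}
Let $D$ be the difference of two coin-betting processes. We claim that $D_t\succeq0$ implies $D_t=0$. This is clear for $t=0$. If $D_{t+1}\succeq0$, averaging \eqref{eq:wealth} over the split $(a_0,b_0)$ gives $D_t\succeq0$, so $D_t=0$ by induction. Then $x\mapsto D_{t+1}(sx)$ is a multiple of $x-\mu$ that is non-negative at $a_0$ and $b_0$, and so it vanishes.

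Now let $M\in\EcbT$, and let $E\succeq M$ be an e-variable (an e-process if $T=\infty$). Choose $M'\in\EcbT$ with $M'\succeq E$. The claim gives $M'=M$, hence $E=M$. So $M$ is maximal. Any majorising class has a member above $M$, which can only be $M$.
\end{proof}

\section{Optimality for a single round}\label{sec:single}
In one round, the dominating bet is the largest slope of a segment joining $(\mu,1)$ to the graph of $E$ on the right of $\mu$.

\begin{theorem}\label{thm:main}
$\Ecb$ is the optimal class of e-variables for $\Hh_\mu$.
\end{theorem}
\begin{proof}
Given an e-variable $E$, let $\lambda=\sup_{b\in\X,\,b>\mu}\frac{E(b)-1}{b-\mu}$. For each split, $p\delta_a+(1-p)\delta_b$ is in $\Hh_\mu$, so $pE(a)+(1-p)E(b)\leq1$. Equivalently,
$$E(a)+(\mu-a)\,\frac{E(b)-1}{b-\mu}\leq1\,.$$
The case $a=a_0$ shows that $\lambda$ is finite, and the supremum over $b$ gives $E(x)\leq1+\lambda(x-\mu)$ for $x\leq\mu$. For $x>\mu$ this holds by the definition of $\lambda$. As $E\succeq0$, we have $\lambda\in I_\mu$, and Lemma~\ref{lemma:opt} applies.
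\end{proof}

\section{Optimality over several rounds}\label{sec:multi}
We turn to the two sequential statements. The formula of Section~\ref{sec:single} cannot simply be applied after each history, because an uncountable supremum of Borel functions need not be Borel.

\begin{theorem}\label{thm:multi}
For every finite $T\geq1$, $\EcbT$ is the optimal class of e-variables for $\Hh_\mu^T$.
\end{theorem}

\begin{theorem}\label{thm:proc}
$\Ecbinf$ is the optimal class of e-processes for $\Hh_\mu^\infty$.
\end{theorem}

A set $A\subseteq\R^d$ is \emph{analytic} if $A=\{z:\exists y\in\R^\Nn,\ (z,y)\in C\}$ for some Borel set $C\subseteq\R^d\times\R^\Nn$. Borel sets are analytic. Directly from the definition, analyticity is preserved by countable unions (take the union of the sets $C$), finite intersections (interleave the witnesses $y$), projections (move the discarded coordinates into $y$), and preimages under Borel maps (substitute for $z$). In other words, a set described from analytic sets using ``and'', countable ``or'', and ``there exists a real number'' is analytic. We need just one more fact, proved in Appendix~\ref{app:lusin}.

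\begin{theorem}[Lusin]\label{thm:lusin}
If $L,U\subseteq\R^d$ are disjoint analytic sets, some Borel set contains $L$ and misses $U$.
\end{theorem}

\subsection{Attainable values}
Fix an e-process $E$. We first list the values that the player's wealth has to cover.

\begin{definition}
A number is \emph{attainable} at a history if this follows from finitely many uses of two rules.
\begin{itemize}\setlength{\itemsep}{0pt}
\item \emph{Stop:} $E_t(s)$ is attainable at $s\in\X^t$.
\item \emph{Split:} if $(a,b)$ is a split, $u$ is attainable at $sa$, and $v$ is attainable at $sb$, then $pu+(1-p)v$ is attainable at $s$.
\end{itemize}
We let $A_t=\{(s,w)\in\X^t\times\R:w\text{ is attainable at }s\}$.
\end{definition}

\begin{lemma}\label{lemma:att}
Each $A_t$ is analytic, and every value attainable at $\varnothing$ is at most $1$.
\end{lemma}
\begin{proof}
We have $A_t=\bigcup_{n\geq0}A_t^n$, where $A_t^0$ is the graph of $E_t$, a Borel set, and
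$$A_t^{n+1}=A_t^n\cup\big\{(s,w):\exists a,b,u,v\,,\ a\leq\mu<b\,,\ (sa,u),(sb,v)\in A_{t+1}^n\,,\ w=pu+(1-p)v\big\}\,.$$
By induction on $n$, for all $t$ at once, these sets are analytic. Hence so is $A_t$.

For the second claim, it suffices to show that each value attainable at $s\in\X^t$ equals $\E_P[E_{t+\tau}(sX^\tau)]$ for some $P\in\Hh_\mu^\infty$ and some bounded stopping time $\tau$. We argue by induction on the rules. For a stop, take $\tau=0$ and any $P\in\Hh_\mu^\infty$. For a split, let $(P_a,\tau_a)$ and $(P_b,\tau_b)$ represent $u$ and $v$, and set
$$P=p\,\delta_a\otimes P_a+(1-p)\,\delta_b\otimes P_b\,,\qquad
\tau(x_1,x_2,\dots)=\begin{cases}1+\tau_a(x_2,x_3,\dots)&\text{if }x_1\leq\mu\,;\\1+\tau_b(x_2,x_3,\dots)&\text{if }x_1>\mu\,.\end{cases}$$
Under $P$, $X_1$ has mean $\mu$, and given $X_1$ the remaining observations have law $P_a$ or $P_b$. So $P\in\Hh_\mu^\infty$. Moreover, $\tau$ is a bounded stopping time and $(P,\tau)$ represents $pu+(1-p)v$.
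\end{proof}

\subsection{Choosing the stakes}
\begin{proof}[Proof of Theorem~\ref{thm:proc}]
We choose Borel stakes in \eqref{eq:wealth}, one round at a time, so that
\begin{equation}\label{eq:cover}
w\leq M_t(s)\qquad\text{for all }(s,w)\in A_t\,.
\end{equation}
This is enough: the stop rule then gives $M\succeq E\succeq0$, so $M\in\Ecbinf$, and Lemma~\ref{lemma:opt} applies.

For $t=0$, \eqref{eq:cover} holds by Lemma~\ref{lemma:att}. Suppose that it holds at time $t$. A stake $q$ can fail at $s$ by being too small or too large, as recorded by the analytic subsets of $\X^t\times\R$
\begin{align*}
L&=\big\{(s,q):\exists b,v\,,\ b>\mu\,,\ (sb,v)\in A_{t+1}\,,\ v>M_t(s)+q(b-\mu)\big\}\,;\\
U&=\big\{(s,q):\exists a,u\,,\ a\leq\mu\,,\ (sa,u)\in A_{t+1}\,,\ u>M_t(s)+q(a-\mu)\big\}\,.
\end{align*}
These sets are disjoint. If $(s,q)$ were in both, averaging the two inequalities and using \eqref{eq:split} would give $pu+(1-p)v>M_t(s)$. This contradicts \eqref{eq:cover}, since the left side is attainable at $s$ by the split rule.

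By Theorem~\ref{thm:lusin}, take a Borel set $B$ that contains $L$ and misses $U$, and stake
$$h_t(s)=\sup\{q\in\Q:(s,q)\in B\}\,.$$
This is finite. Indeed, stopping at $sb_0$ shows that $(s,q)\in L$ for all sufficiently negative $q$, and stopping at $sa_0$ shows that $(s,q)\in U$ for all sufficiently large $q$. It is Borel, since $\{h_t>r\}$ is the union of the Borel sets $\{s\in\X^t:(s,q)\in B\}$ over the rationals $q>r$.

Finally, let $(sx,w)\in A_{t+1}$, and consider the inequality
$$w\leq M_t(s)+q(x-\mu)\,.$$
If $x>\mu$, it holds for every rational $q>h_t(s)$, as then $(s,q)\notin B\supseteq L$. If $x\leq\mu$, it holds for every rational $q$ with $(s,q)\in B$, as then $(s,q)\notin U$. In either case these $q$ come arbitrarily close to $h_t(s)$. Hence $w\leq M_{t+1}(sx)$, which is \eqref{eq:cover} at time $t+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Given an e-variable $F$ for $\Hh_\mu^T$, let $E_T=F$ and $E_t=0$ for $t\neq T$. This is an e-process, because $E_\tau(X^\tau)\leq F(X^T)$, and under any $P\in\Hh_\mu^\infty$ the law of $X^T$ is in $\Hh_\mu^T$. Theorem~\ref{thm:proc} gives $M\in\Ecbinf$ with $M_T\succeq F$, and Lemma~\ref{lemma:opt} applies.
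\end{proof}

\section{Perspectives}\label{sec:perspectives}
Theorems~\ref{thm:main}--\ref{thm:proc} are due to \citet{clerico25}, and so are several ideas used above: testing against two-point laws, gluing continuations, asking the wealth to cover every continuation value, appealing to Lusin's theorem, and deducing Theorem~\ref{thm:multi} from Theorem~\ref{thm:proc}. What changes is that we work with sets throughout, and take a supremum only at the end, over the rationals. This removes three parts of the original proof of Theorem~\ref{thm:proc}.

First, no supremum over laws and stopping times is formed. The coarsened hypotheses, the encoding by trees and masks, and the semi-analyticity of the envelope (Lemma~4 there) give way to the recursion in our Lemma~\ref{lemma:att}. Second, a good bet is not found once for each history (Lemma~5 there) and then again measurably. The disjointness of $L$ and $U$ serves both purposes. Third, the calculus of semi-analytic functions, their approximation by simple ones, and the sandwich theorem (Lemmas~6 and~7 and Proposition~4 there) are replaced by the formula for $h_t$. In addition, using stakes avoids renormalising by the wealth, so that bankruptcy needs no separate treatment in the induction.

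For a single round the gain is smaller, as the original argument is already elementary. We dispense with its a priori bound on e-variables (Lemma~3 there), its two intervals of slopes, the argument by contradiction, and the separate case $x=\mu$. What remains is the one-dimensional step of the classical proof of the Hahn--Banach theorem. The same extremal slopes appear in the measurability arguments of \citet{clerico25,clerico26a}.

Several works go beyond the bounded mean, and we do not recover their generality. \citet{clerico24} and \citet{larsson} characterise single-round e-variables under linear constraints, respectively by reduction to finite sample spaces and by duality. \citet{clerico26b} treats e-processes under finite-dimensional conditional constraints. That proof retains the continuation envelope and the coarsening, and calls on the hyperplane selection theorem of \citet{clerico26a}, which is derived from the sandwich theorem and Novikov's separation theorem. Earlier, \citet{vovk} gave a finite-horizon domination result for merging sequential e-values, by discretisation and linear programming duality. They also use the additive form \eqref{eq:wealth}. In financial terms, Theorem~\ref{thm:proc} is a superhedging statement, akin to those of \citet{bouchard}, where strategies are only universally measurable.

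Our two devices have classical antecedents. Describing finite martingales by repeated two-point splitting is familiar from \citet{aumann}, and the iterated concave envelopes of \citet{beiglbock} are a functional counterpart. Building a function from sets indexed by the rationals is the device of Urysohn's lemma, and the separation of two planar analytic sets by a Borel curve was studied by \citet{watanabe}.

One might hope to simplify further by dropping Lusin's theorem. However, Appendix~\ref{app:converse} shows that it follows in a few lines from Theorem~\ref{thm:multi} with $T=2$. In this sense, any proof with Borel strategies has to use it or reprove it.

\appendix
\section{On Lusin's separation theorem}
\subsection{Proof of Theorem~\ref{thm:lusin}}\label{app:lusin}
This is the classical argument; see \citet[Theorem~14.7]{kechris}.

\begin{proof}
In a Polish space, consider the subsets that are continuous images of (possibly empty) Polish spaces. Open and closed sets qualify, being Polish. The family is closed under countable unions, by taking the disjoint sum of the domains. It is also closed under countable intersections, since $\bigcap_nf_n(Y_n)$ is a continuous image of the closed set $\{(y_n)\in\prod_nY_n:f_1(y_1)=f_2(y_2)=\cdots\}$. The sets that belong to the family together with their complements thus form a sigma-field, which includes the Borel sets. Applying this in $\R^d\times\R^\Nn$ and projecting, we can write $L=f(Y)$ and $U=g(Z)$, with $f$ and $g$ continuous on complete separable metric spaces $Y$ and $Z$.

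Call a pair of sets \emph{separated} if some Borel set contains the first and misses the second. If $B_{mn}$ separates $L_m$ from $U_n$ for all $m$ and $n$, then $\bigcup_m\bigcap_nB_{mn}$ separates $\bigcup_mL_m$ from $\bigcup_nU_n$. Suppose that $L$ and $U$ are not separated. Each closed subset of $Y$ or $Z$ is a countable union of closed sets of arbitrarily small diameter. We can therefore choose decreasing closed sets $F_k\subseteq Y$ and $G_k\subseteq Z$, of diameter at most $1/k$, such that $f(F_k)$ and $g(G_k)$ are not separated. These sets are non-empty, so they shrink to points $y\in Y$ and $z\in Z$. Since $L\cap U=\varnothing$, the points $f(y)$ and $g(z)$ have disjoint open neighbourhoods. By continuity, these contain $f(F_k)$ and $g(G_k)$ for large $k$, a contradiction.
\end{proof}

\subsection{Recovering separation from coin-betting}\label{app:converse}
This observation is not used in the proofs above. Take $\X=[0,1]$ and $\mu=1/2$, and let $L$ and $U$ be disjoint analytic sets. Since $\R^d$, $\R^\Nn$, and all non-degenerate intervals are Borel isomorphic, we may assume that $L$ and $U$ are the projections on the first coordinate of Borel sets $C_L\subseteq(0,1)\times[3/4,1]$ and $C_U\subseteq(0,1)\times[0,1/4]$. Define
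$$F=\mathbf 1_{\{0,1\}\times[0,1]}+\tfrac32\,\mathbf 1_{C_L\cup C_U}\,.$$
Then $F(x,y)$ is at most $2y$ if $x\in L$, at most $2(1-y)$ if $x\in U$, and at most $1$ otherwise. So each section $F(x,\cdot)$ is an e-variable for $\Hh_{1/2}$, and conditioning on $X_1$ shows that $F$ is an e-variable for $\Hh_{1/2}^2$. By Theorem~\ref{thm:multi},
$$F(x,y)\leq\big(1+\lambda_1(x-\tfrac12)\big)\big(1+\lambda_2(x)(y-\tfrac12)\big)$$
for some $\lambda_1\in I_{1/2}$ and some Borel $\lambda_2$. Evaluating at $(0,\frac12)$ and $(1,\frac12)$ gives $\lambda_1=0$. Hence $\lambda_2>0$ on $L$ and $\lambda_2<0$ on $U$, and the Borel set $\{\lambda_2>0\}$ separates $L$ from $U$.

\end{document}
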